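\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^{n+1}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}

\begin{document}
\title[Alexander Modules of Hypersurface Complements]{Morse Theory and Alexander Modules of Hypersurface Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\CP$ be a reduced hypersurface of degree $d$, transversal to a hyperplane $H$. Maxim proved that the Alexander modules of $\CP-(V\cup H)$ are torsion in degrees $\le n$, and that the zeros of their orders are $d$-th roots of unity. He also showed that these zeros occur among those of the local Alexander polynomials along any one component of $V$, in explicit ranges of degrees and dimensions. We give a short proof of these results, with the same ranges, by ordinary Morse theory and the Mayer--Vietoris sequence. It uses no sheaves, duality or spectral sequences, and it quotes no Lefschetz theorem.
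\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the topology of an affine variety can be read from the Hessian of one well-chosen function. We will show that this is true of the Alexander modules of a hypersurface complement, however singular the hypersurface may be.

Let $V\subset\CP$, $n\ge1$, be a reduced hypersurface of degree $d$. Fix a Whitney stratification of $V$ with connected algebraic strata, and a hyperplane $H$ transversal to all of them. Put $\U=\CP-(V\cup H)$, and let $\U^c$ be the infinite cyclic cover given by the total linking number. The groups $H_i(\U^c;\Q)$ are modules over $\Gamma=\Q[t,t^{-1}]$, the \emph{Alexander modules} of $\U$. When they are torsion, their orders are denoted by $\delta_i(t)$. A stratum $S$ of dimension $s$ has a link pair $(S^{2n-2s+1},K)$, and we write $\xi^S_l(t)$ for the order of $H_l(S^{2n-2s+1}-K;\Gamma)$.

Libgober (\cite{L1}, \cite{L2}) compared the global polynomials with the local ones when $V$ has isolated singularities. Maxim (\cite{M}) treated arbitrary singularities by means of intersection homology. The purpose of this paper is to give an elementary proof of Maxim's results, which are the following.

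\begin{thm}[see Theorem 4.1; \cite{M}, Corollary 3.8, Theorems 4.1 and 4.7, Proposition 4.9]
For $i\le n$, the module $H_i(\U^c;\Q)$ is torsion and is annihilated by $t^d-1$. Thus every zero of $\delta_i(t)$ is a $d$-th root of unity. If $\U_\infty$ is the part of $\U$ on a large sphere in $\C^{n+1}$, then $H_i(\U_\infty^c;\Q)\to H_i(\U^c;\Q)$ is bijective for $i<n$ and surjective for $i=n$.
\end{thm}

\begin{thm}[see Theorem 4.2; \cite{M}, Theorem 4.2]
Let $V_1$ be an irreducible component of $V$, and let $1\le i\le n$. Every prime factor of $\delta_i(t)$ divides some $\xi^S_l(t)$, where $S\subset V_1$, $s=\dim S$, and
$$n-i\le s\le n,\qquad 2n-2s-i\le l\le n-s.$$
\end{thm}

\begin{thm}[see Theorem 4.3; \cite{M}, Theorem 4.5]
If the singularities of $V$ are isolated, then $\delta_n(t)$ divides a power of $t-1$ times the product of the local Alexander polynomials of the singular points of $V$ lying on $V_1$.
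\end{thm}

Other proofs and extensions have been given since. Those of Dimca (\cite{D}), Dimca--Libgober (\cite{DL}, \S3), Dimca--Maxim (\cite{DM}) and Liu (\cite{Liu}) rest on Artin's vanishing theorem for perverse sheaves. Maxim and Wong (\cite{MW}) also use sheaf cohomology for the local-to-global step. The topological arguments closest to ours are Libgober's proof of Theorem 1.1 (\cite{DL}, \S4.1) and Wong's treatment of twisted polynomials (\cite{W}). They start from the Lefschetz theorem for quasi-projective varieties, whose known proofs use singularity theory or stratified Morse theory (\cite{HL1}, \cite{HL2}, \cite{GM}).

We keep Libgober's plan, which is to push cycles towards a subvariety and then cut a neighborhood of it into local pieces. Both steps become simpler, and the paper is arranged accordingly.

In Section 2, we compactify $\C^{n+1}$ by a sphere instead of a hyperplane. The local pieces at infinity are then the same link complements as at finite distance. This removes the separate K\"unneth computation along $V\cap H$.

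In Section 3, we push cycles with one explicit function on the manifold $\U$. Its index is found from a Taylor expansion, and the singularities of $V$ enter only through \L ojasiewicz's inequality. This short lemma takes the place of both Artin's theorem and the Lefschetz theorem. It works in each degree $i$ directly, so there is no induction on hyperplane sections.

In Section 4, we prove the theorems. A Mayer--Vietoris argument gives a single divisibility relation, \eqref{product}, with one local factor for each simplex of a triangulation. Theorems 1.2 and 1.3 are both read off from it.

\emph{Note.} Statements like Lemma 3.1 are well known (\cite{HL2}; \cite{GM}, II.1.2); what we offer is the short proof. Its index computation is that of Andreotti--Frankel (\cite{AF}) and Bott (\cite{Bo}), and Morse theory on hypersurface complements goes back to Hamm and L\^e (\cite{HL1}). A small logarithmic term is used in a similar way for characteristic cycles (\cite{G}, \cite{SV}), and \L ojasiewicz's inequality appears in a Lefschetz-type argument in \cite{Ha}. The rotation in the proof of Theorem 4.1 is Libgober's idea. The description of the modules by intersection homology, which is the method of \cite{M}, is neither used nor reproved. Numbers in \cite{M} refer to the arXiv version.

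\section{Alexander modules of hypersurface complements}

In this section we fix notation and describe the local pieces of the complement.

\subsection{Definitions}
Let $V=\{f=0\}$, with $f(z_0,\dots,z_{n+1})$ reduced and homogeneous of degree $d$. Let $H=\{z_0=0\}$, and let $x=(z_1,\dots,z_{n+1})/z_0$ be the affine coordinates.

For a space $A$ with a map $g:A\to\C^*$, put
$$A^c=\{(a,\zeta)\in A\times\C: g(a)=e^\zeta\},\qquad H_*(A;\Gamma)=H_*(A^c;\Q),$$
where $t$ acts by $\zeta\mapsto\zeta+2\pi\sqrt{-1}$. Up to isomorphism, the cover depends only on the homotopy class of $g$. On $\U$ we use $f(1,x)$, which induces the total linking number. On subsets of $\C^{n+2}-\{f=0\}$ we use $f$. Since $\U$ has the homotopy type of a finite complex, each $H_i(\U;\Gamma)$ is finitely generated over $\Gamma$.

If a $\Gamma$-module $M$ is finite-dimensional over $\Q$, its order $\ord M$ is the characteristic polynomial of $t$. If $M'\to M\to M''$ is exact with $M'$ and $M''$ finite-dimensional, then $M$ is finite-dimensional and $\ord M$ divides $\ord M'\cdot\ord M''$.

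\begin{lemma}\label{MV}
Let $A=A_1\cup\dots\cup A_m$ be an open cover, and put $A_J=\bigcap_{j\in J}A_j$. If all the $H_*(A_J;\Gamma)$, $J\neq\emptyset$, are finite-dimensional, then so is $H_i(A;\Gamma)$, and its order divides $\prod_{J\ne\emptyset}\ord H_{i+1-|J|}(A_J;\Gamma)$.
\end{lemma}

\begin{proof}
Put $A'=A_1\cup\dots\cup A_{m-1}$. Use the exact sequence
$$H_i(A';\Gamma)\oplus H_i(A_m;\Gamma)\to H_i(A;\Gamma)\to H_{i-1}(A'\cap A_m;\Gamma),$$
and apply induction on $m$ to $A'$ and to $A'\cap A_m=\bigcup_{j<m}(A_j\cap A_m)$.
\end{proof}

\subsection{Links of strata}
We use three standard facts. The first two already underlie the definition of the local polynomials.

(1) \emph{Thom's first isotopy lemma} (\cite{GM}, I.1.4--1.5). A smooth map that is proper on a closed Whitney stratified set and submersive on each stratum is a locally trivial fibration, compatibly with the strata. This has the following local form. Let $(a,b)\in\C^s\times\C^{n+1-s}$ be coordinates centered at a point $p$ of a stratum $S=\{b=0\}$. Then $p$ has a neighborhood $N$ with a homeomorphism
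\begin{equation}\label{local}
(N,N\cap V)\cong\Delta\times(C,C\cap V)
\end{equation}
preserving $a$. Here $\Delta$ is a ball in $\C^s$, and $C$ is a small ball in the slice $\{a=0\}$. The pair $(C,C\cap V)$ is the open cone on the link pair of $S$.

(2) \emph{Milnor's fibration theorem} (\cite{Mi2}, Theorems 4.8 and 5.1). The infinite cyclic cover of the link complement of $S$, defined by a reduced equation of $C\cap V$, has the homotopy type of a finite complex of dimension $\le n-s$. Hence $\xi^S_l$ is defined for all $l$, and $\xi^S_l=1$ unless $0\le l\le n-s$.

(3) \emph{Triangulation} (\cite{BCR}, Theorem 9.2.1). A compact semialgebraic set has a finite semialgebraic triangulation in which finitely many given semialgebraic subsets are unions of open simplices.

\subsection{The sphere at infinity}
Consider the closed hemisphere
$$B=\{z\in\C^{n+2}:|z|=1,\ z_0\in\mathbb{R}_{\ge0}\}$$
and its projection $q:B\to\CP$. The interior of $B$ maps diffeomorphically onto $\C^{n+1}$, and the boundary maps onto $H$ with circles as fibers. Put $X=B-q^{-1}(V)$. This is a manifold with boundary whose interior is $\U$. On the interior we have $f(z)=z_0^df(1,x)$ with $z_0>0$. Therefore the inclusion gives
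$$H_*(\U;\Gamma)\cong H_*(X;\Gamma).$$

Suppose that $B$ is triangulated so that each $q^{-1}(S)$ is a union of open simplices. For an open simplex $\sigma$, let $\st(\sigma)$ be its open star, the union of the open simplices having $\sigma$ as a face.

\begin{lemma}\label{star}
If $\sigma\subset q^{-1}(S)$, then $H_l(\st(\sigma)\cap X;\Gamma)$ is finite-dimensional, of order $\xi^S_l$.
\end{lemma}

\begin{proof}
Take $y\in\sigma$ and apply \eqref{local} at $p=q(y)$. If $p\in H$, choose $j$ with $z_j(p)\neq0$; by transversality we may take $a_1=z_0/z_j$. In this case $q$ amounts to writing $a_1$ in polar coordinates, with angle $-\arg z_j$. As \eqref{local} preserves $a_1$, it lifts to $B$. If $p\notin H$, then $q$ is a local homeomorphism at $y$.

In both cases $y$ has a neighborhood $P\times C$, with $P$ a ball or a half-ball, in which $X$ is $P\times(C-V)$. On the slice $C$ through $y$, the function $f$ is a reduced equation of $C\cap V$ times a nowhere vanishing function. So the homology of $(P\times C)\cap X$ has orders $\xi^S_l$.

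Each of $P\times C$ and $\st(\sigma)$ shrinks to arbitrarily small neighborhoods of $y$ by homotheties, which preserve $X$ and its complement. Choose nested neighborhoods $N_1\supset N_2\supset N_3\supset N_4$ that are alternately shrunken copies of the one and of the other. After intersecting with $X$, the inclusions $N_3\subset N_1$ and $N_4\subset N_2$ are homotopy equivalences. Hence $N_3\cap X\subset N_2\cap X$ induces an isomorphism on $H_*(\,\cdot\,;\Gamma)$.
\end{proof}

\section{Morse theory and Alexander modules}

We now show that an $i$-cycle of $\U^c$ can be pushed towards the zero set of any $n-i+1$ forms. No genericity or transversality is needed. We use two more classical facts.

(4) \emph{\L ojasiewicz's inequality} (\cite{BM}, Proposition 6.8, and compactness). If $v\ge0$ is real analytic on a compact analytic Riemannian manifold, there are $c,v_0>0$ and $0<\theta<1$ such that $|dv|\ge cv^\theta$ wherever $v<v_0$.

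(5) \emph{Attaching cells} (\cite{Mi1}, Theorem 3.2, Corollary 6.8, Lemma 22.4). Let $\varphi$ be a smooth function with compact sublevel sets, and let $\alpha<\beta$ be regular values. Suppose that at each critical point in $\varphi^{-1}[\alpha,\beta]$ the Hessian is negative definite on a subspace of dimension $i+1$. Then, up to homotopy, $\{\varphi\le\beta\}$ is obtained from $\{\varphi\le\alpha\}$ by attaching cells of dimension $>i$. Degenerate critical points are allowed, since a $C^2$-small perturbation removes them and preserves the hypothesis.

\begin{lemma}\label{push}
Let $0\le i\le n$, and let $h_0,\dots,h_{n-i}$ be forms of the same degree $k\ge1$. Put $u=\sum|h_j|^2/|z|^{2k}$. Then for every $\eta>0$,
$$H_m(\U,\U\cap\{u<\eta\};\Gamma)=0\quad\text{for }m\le i.$$
\end{lemma}

\begin{proof}
Let $g$ be a constant multiple of $z_0f$ such that $v=|g|^2/|z|^{2d+2}$ is less than $1$ on $\CP$. Choose a smooth function $\rho$ on $\CP$ that equals $\log(u/\eta)$ where $u\ge\eta/e$, and is less than $-1$ elsewhere. For $\epsilon>0$ define
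$$\varphi=\varphi_\epsilon=\rho-\epsilon\log v\quad\text{on }\U.$$
Its sublevel sets are compact, since $\rho$ is bounded and $v$ vanishes exactly on $V\cup H$.

\smallskip
\noindent\textbf{Step 1.} \emph{For small $\epsilon$, we have $\rho>-1$ at every critical point with $\varphi\ge-1/2$.}

Let $M>0$ be a bound for $|d\rho|$. At a critical point, $\epsilon|dv|=v|d\rho|\le Mv$. By (4), either $v\ge v_0$ or $v^{1-\theta}\ge c\epsilon/M$. Thus $\epsilon|\log v|=O(\epsilon|\log\epsilon|)$, uniformly over all critical points. For small $\epsilon$ this is less than $1/2$, and the claim follows.

\smallskip
\noindent\textbf{Step 2.} \emph{If $\epsilon<k/(d+1)$, then at a critical point $p$ with $\rho(p)>-1$ the Hessian is negative definite on a subspace of dimension $i+1$.}

After a unitary change of coordinates, $p$ is the origin of a standard affine chart, with coordinates $w$. After a unitary change of the vector $(h_j)$, we have $h_0(p)\ne0$ and $h_j(p)=0$ for $j\ge1$. Put $\kappa=k-\epsilon(d+1)>0$. Near $p$, up to a constant,
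$$\varphi=\log|h_0|^2-\epsilon\log|g|^2+\log\Big(1+\sum_{j\ge1}|h_j/h_0|^2\Big)-\kappa\log(1+|w|^2).$$
The first two terms form the real part of a holomorphic function. The third is $O(|w|^4)$ on the complex subspace $W=\bigcap_{j\ge1}\ker d_ph_j$, which has dimension $\ge i+1$. So the quadratic part of $\varphi$ on $W$ is
$$\operatorname{Re}Q(w)-\kappa|w|^2,$$
where $Q$ is a complex quadratic form. Since $\operatorname{Re}Q$ changes sign under $w\mapsto\sqrt{-1}\,w$, it is $\le0$ on a real subspace of dimension $\dim_\C W$. The Hessian is negative definite there.

\smallskip
\noindent\textbf{Step 3.} Fix a small $\epsilon$. By the first two steps and (5),
$$H_m(\{\varphi\le\beta\},\{\varphi\le\alpha\};\Gamma)=0$$
for $m\le i$ and all regular values $-1/2<\alpha<0<\beta$. Let $\alpha\uparrow0$ and $\beta\uparrow\infty$ through regular values, which are dense by Sard's theorem. Chains have compact support, so $H_m(\U,\{\varphi_\epsilon<0\};\Gamma)=0$. As $\epsilon\downarrow0$, the open sets $\{\varphi_\epsilon<0\}$ increase to $\U\cap\{\rho<0\}=\U\cap\{u<\eta\}$. Passing to the limit once more proves the lemma.
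\end{proof}

\section{The Main Theorems}

We apply Lemma \ref{push} twice, first to $H$ and then to a linear section of $V_1$.

\begin{thm}
Let $\U_\infty=\U\cap\{|x|=R\}$, with $R$ large. The map $H_i(\U_\infty;\Gamma)\to H_i(\U;\Gamma)$ is bijective for $i<n$ and surjective for $i=n$. For $i\le n$, the module $H_i(\U;\Gamma)$ is annihilated by $t^d-1$. In particular it is torsion and semisimple, and the zeros of $\delta_i(t)$ are $d$-th roots of unity.
\end{thm}

\begin{proof}
Pull back the stratification of $(\CP,V)$ by the submersion
$$\C\times S^{2n+1}\to\CP,\qquad(\tau,y)\mapsto[\tau:y].$$
The transversality of $H$ says that $\tau$ is submersive on each stratum along $\{\tau=0\}$. By Whitney's condition (a) and compactness, the same holds for $|\tau|<r$, for some $r>0$. By (1), the space
$$E=\{(\tau,y)\in\C\times S^{2n+1}:|\tau|<r,\ f(\tau,y)\ne0\}$$
is a trivial bundle over the disc $\{|\tau|<r\}$.

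Let $R>1/r$. The substitution $x=y/\tau$ identifies the fiber over $1/R$ with $\U_\infty$, and the part over the interval $(0,r)$ with $\U\cap\{|x|>1/r\}$. It respects the covers, because $f(\tau,y)=\tau^df(1,x)$. Hence
$$H_*(\U_\infty;\Gamma)\cong H_*(\U\cap\{|x|>1/r\};\Gamma)\cong H_*(E;\Gamma).$$
The first assertion now follows from Lemma \ref{push} with $i=n$ and $h_0=z_0$, for which $u=1/(1+|x|^2)$.

Finally, the maps
$$(z,\zeta)\mapsto(e^{\sqrt{-1}\,\psi}z,\ \zeta+\sqrt{-1}\,d\cdot\psi),\qquad0\le\psi\le2\pi,$$
form a homotopy on $E^c$ from the identity to $t^d$. So $t^d-1$ annihilates $H_i(E;\Gamma)$, and therefore also its quotient $H_i(\U;\Gamma)$ when $i\le n$.
\end{proof}

We turn to the comparison with the local polynomials.

\begin{thm}
Let $V_1$ be an irreducible component of $V$, and let $1\le i\le n$. Then $\delta_i(t)$ divides a product of polynomials $\xi^S_l(t)$ with $S\subset V_1$, $s=\dim S$, and
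$$n-i\le s\le n,\qquad 2n-2s-i\le l\le n-s.$$
In particular, each prime factor of $\delta_i(t)$ divides one of these polynomials.
\end{thm}

\begin{proof}
The component $V_1=\{f_1=0\}$ is the closure of a stratum, hence a union of strata. Choose a linear subspace $L=\{\ell_1=\dots=\ell_{n-i}=0\}$ that meets every $S$ and every $S\cap H$ in codimension at least $n-i$; a generic one does. Put $Z=q^{-1}(V_1\cap L)$.

By (3), we may triangulate $B$ so that $Z$ and all the $q^{-1}(S)$ are unions of open simplices. After a barycentric subdivision, any simplex whose vertices are in $Z$ lies in $Z$. Each open simplex $\sigma\subset Z$ lies over a stratum $S(\sigma)\subset V_1$. We claim that
\begin{equation}\label{product}
\delta_i(t)\quad\text{divides}\quad\prod_{\sigma\subset Z}\xi^{S(\sigma)}_{\,i-\dim\sigma}(t).
\end{equation}

Let $T$ be the union of the open stars of the vertices of $Z$. The stars of $j+1$ distinct vertices of $Z$ intersect in $\st(\sigma)$ if these vertices span a $j$-simplex $\sigma\subset Z$, and have empty intersection otherwise. By Lemmas \ref{MV} and \ref{star}, the order of $H_i(T\cap X;\Gamma)$ divides the product in \eqref{product}.

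Now apply Lemma \ref{push} to $h_0=f_1$ and $h_j=\ell_j^{\deg f_1}$. The set $T$ is a neighborhood of $Z=\{u\circ q=0\}$ in the compact space $B$, so it contains $\U\cap\{u<\eta\}$ for some $\eta>0$. The surjection
$$H_i(\U\cap\{u<\eta\};\Gamma)\to H_i(\U;\Gamma)\cong H_i(X;\Gamma)$$
therefore factors through $H_i(T\cap X;\Gamma)$. This proves \eqref{product}.

It remains to count dimensions. Let $S=S(\sigma)$, $s=\dim S$ and $l=i-\dim\sigma$. The set $S\cap L$ has real dimension at most $2(s-n+i)$. The same bound holds for $q^{-1}(S\cap L)$, since intersecting with $H$ lowers the bound by two and the circle fibers raise it by one. Hence
$$0\le\dim\sigma\le2(s-n+i).$$
This gives $s\ge n-i$ and $l\ge2n-2s-i$. By (2), the factors with $l>n-s$ equal $1$ and may be omitted.
\end{proof}

\emph{Note.} The conclusion also holds for any other Whitney stratification of $V$ with connected algebraic strata, even one not transversal to $H$. Indeed, a stratum $S\subset V_1$ meets a new stratum $S'\subset V_1$ with $\dim S'\ge\dim S$. We have $\xi^{S'}_l=\xi^S_l$, since both are computed from the complement of $V$ near a common point. The lower bounds on $s$ and $l$ persist, and the upper bound on $l$ follows from (2).

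For isolated singularities, \eqref{product} also bounds the multiplicities.

\begin{thm}
Suppose that $V$ has only isolated singularities, and let $\Delta_p(t)$ be the local Alexander polynomial of a singular point $p$. Then, for some $m\ge0$,
$$\delta_n(t)\quad\text{divides}\quad(t-1)^m\prod_{p\in V_1\cap\operatorname{Sing}(V)}\Delta_p(t).$$
\end{thm}

\begin{proof}
Stratify $V$ by its singular points and the components of its smooth part. Apply \eqref{product} with $i=n$, so that $Z=q^{-1}(V_1)$. A singular point $p\in V_1$ is not on $H$, so $q^{-1}(p)$ is a single vertex, which contributes $\xi^{\{p\}}_n=\Delta_p$. Every other simplex lies over a stratum with link pair $(S^1,\emptyset)$, and contributes $t-1$ or $1$.
\end{proof}

\end{document}
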